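\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Atheorem}{Theorem \ref{main}}
\newtheorem*{Btheorem}{Theorem \ref{smooth}}
\newtheorem*{Lcorollary}{Corollary \ref{lln}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title[Adsorption of planar lattice trees and animals]
{Continuity of the adsorption transition for planar lattice trees and animals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For lattice trees, bond animals and site animals on $\mathbb{Z}^2$ which are attracted to an impenetrable wall, we prove that the adsorption transition is continuous. Our first main result shows that the density of visits to the wall vanishes at the critical point at least as fast as a power, so that the crossover exponent is strictly less than $1$. The second shows that the free energy is continuously differentiable everywhere. As a consequence, the number of visits satisfies a law of large numbers at every temperature.
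\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine the order of the adsorption transition for the standard lattice models of branched polymers in two dimensions. A polymer near an attracting wall gains energy by touching the wall and loses entropy by staying close to it. Beyond a critical strength of attraction, a positive fraction of the polymer lies on the wall. The question is whether this fraction rises from zero continuously or jumps.

Our models are site animals (polyominoes), bond animals and lattice trees on $\mathbb{Z}^2$. We treat them together and call all of them animals; see Section~\ref{defs} for definitions. Let $\A_n$ be the set of animals of size $n$ up to translation, and let $\lambda=\lim_n|\A_n|^{1/n}$. We regard the lowest row of an animal $X$ as the wall, and write $v(X)$ for the number of vertices of $X$ in that row, called visits. The partition function and free energy are
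\[
Z_n(\beta)=\sum_{X\in\A_n}e^{\beta v(X)}\quad\text{and}\quad
F(\beta)=\limsup_{n\to\infty}\frac1n\log Z_n(\beta),
\]
and $\mathbb{P}_{n,\beta}$ gives $X$ the probability $e^{\beta v(X)}/Z_n(\beta)$.

There is a critical point $\beta_c$ such that $F(\beta)=\log\lambda$ for $\beta\le\beta_c$ and $F(\beta)>\log\lambda$ for $\beta>\beta_c$. Such a transition was established for self-avoiding walks in \cite{HTW}, and for trees and animals in \cite{LZD}, \cite{Z} and \cite{JY}. Later rigorous work concerns its location; for instance, Madras \cite{M3} showed that $\beta_c\geq1/\lambda$ for trees. Near the transition, one expects that
\[
F(\beta_c+t)-F(\beta_c)\approx t^{1/\phi}\quad\text{as }t\downarrow0,
\]
where $\phi$ is the crossover exponent. Janssen and Lyssy \cite{JL} predicted that $\phi=1/2$, and numerical estimates in two dimensions are $0.505\pm0.015$ (\cite{Q}) and about $0.48$ (\cite{HNG}). Convexity of $F$ gives only $\phi\le1$, which allows a first-order transition, and we know of no earlier proof that excludes one in any of the three models. Our first result does so.

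\begin{Atheorem}
There exist $\delta>0$ and $C$ such that for all $t\geq0$,
\[
F(\beta_c+t)-F(\beta_c)\le Ct^{1+\delta}.
\]
\end{Atheorem}

In particular, $\phi\le1/(1+\delta)$ if $\phi$ exists. The value of $\delta$ given by our proof is very small, and we do not approach the predicted exponent. Our second result excludes first-order transitions at all other temperatures as well.

\begin{Btheorem}
The limit superior defining $F$ is a limit, and $F$ is continuously differentiable on $\mathbb{R}$.
\end{Btheorem}

\begin{Lcorollary}
For every $\beta$ and $\theta>0$, $\mathbb{P}_{n,\beta}(|v/n-F'(\beta)|>\theta)$ decays exponentially in $n$. The density $F'(\beta)$ is zero for $\beta\le\beta_c$, and $0<F'(\beta)\le C(\beta-\beta_c)^{\delta}$ for $\beta>\beta_c$.
\end{Lcorollary}

An animal with many visits is wide. To prove Theorem~\ref{main}, we show that wide animals are exponentially rare at $\beta_c$, by dropping many smaller animals onto them. We bound the number of preimages of the result by a binomial coefficient, and pay for the change of size at the exponential growth rate. Counting of this kind appears in the pattern theorems of Kesten \cite{Ke} and Madras \cite{M2}, and in the comparison of words of different lengths by Garc\'ia-Ramos and Pavlov \cite{GP}. Joining two animals by sliding one into the other is an idea of Madras \cite{M1}.

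Added pieces of bounded size do not give enough, since they are equally available in the adsorbed phase, where wide animals are typical. We must drop large animals, and then it is hard to tell where the old animal ends and the new one begins. Most of our work goes into finding scales at which this ambiguity is smaller, by a power, than the gain from the choice of an animal and its position.

Section~\ref{defs} collects definitions and the basic facts about dropping. Theorem~\ref{main} is proved in Section~\ref{critical}, and Theorem~\ref{smooth} and its corollary in Section~\ref{adsorbed}.

\section{General definitions and preliminaries}\label{defs}

In the site model, a \textbf{cell} is a vertex of $\mathbb{Z}^2$, and two cells are \textbf{adjacent} if they are nearest neighbors. In the bond and tree models, a cell is an edge, and two distinct cells are adjacent if they share a vertex. Every cell is adjacent to at most six others. Two sets of cells \textbf{touch} if a cell of one is equal or adjacent to a cell of the other.

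An \textbf{animal} is a nonempty finite connected set of cells, which in the tree model must contain no cycle of $\mathbb{Z}^2$. Its \textbf{size} $|X|$ is its number of cells. In each model, a connected subset of an animal is an animal. Animals are always counted up to translation, and $a_n=|\A_n|$. The limit $\lambda=\lim_n a_n^{1/n}$ exists and is finite (\cite{Kla}, \cite{Kle}). The \textbf{weight} of $X$ is $w(X)=\lambda^{-|X|}$, and the weight of a family of animals is the sum of their weights. We write $c$ and $C$ for positive constants whose values may change from line to line.

The \textbf{width} $\wid(X)$ is the number of columns containing a vertex of $X$, so that $v(X)\le\wid(X)\le|X|+1$. Thus $F$ is convex, nondecreasing and $1$-Lipschitz. Attaching one cell below an animal gives
\begin{equation}\label{lower}
Z_{n+1}(\beta)\geq e^{\beta}a_n ,
\end{equation}
so $F\geq\log\lambda$, with equality for $\beta\le0$. A horizontal segment shows that $F(\beta)\geq\beta$. Hence $\beta_c=\max\{\beta:F(\beta)=\log\lambda\}$ is finite and nonnegative.

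Order the cells lexicographically by their midpoints, and order the pairs of adjacent cells lexicographically in turn. The \textbf{skeleton} of $X$ is the minimal spanning tree of the adjacency graph on its cells: a pair is omitted exactly when it is the largest on some cycle. We call the edges of the skeleton \textbf{links}. The skeleton commutes with translations. If $P\subseteq X$ spans a subtree of the skeleton of $X$, then that subtree is the skeleton of $P$, since none of its links is the largest on a cycle in $P$. We write $\ell(X)$ for the largest number of cells on a path in the skeleton. Clearly $\wid(X)\le\ell(X)+1$.

\begin{definition}
Let $e_2=(0,1)$. A set $B$ is a \textbf{top} of an animal $X$ if it is a component of $X\setminus\{z\}$ for some $z\in X$, and $B+te_2$ does not touch $X\setminus B$ for any integer $t\geq1$. A \textbf{chain} of length $r$ in $X$ is a sequence $B_1\supsetneq\dots\supsetneq B_r$ of tops of $X$. Its \textbf{layers} are the sets $L_i=B_i\setminus B_{i+1}$ for $0\le i\le r$, where $B_0=X$ and $B_{r+1}=\varnothing$.
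\end{definition}

Here $X\setminus B$ is connected, and $z$ is its only cell adjacent to $B$. We call $z$ the \textbf{joint} of $B$.

\begin{lemma}\label{tops}
Let $X$ be an animal.
\begin{enumerate}
\item[(i)] Any two tops of $X$ are nested, are disjoint, or have union $X$.
\item[(ii)] If $B'\subsetneq B$ are tops of $X$, then $B'$ is a top of $B$ with the same joint.
\item[(iii)] The layers of a chain are animals. Given $L_{i-1}$ and the translation class of $L_i$, there are at most $\wid(L_{i-1})+\wid(L_i)+1$ possibilities for $L_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B,B'$ be intersecting tops with joints $z,z'$. If $z'\notin B$, then $B$ is a connected subset of $X\setminus\{z'\}$, and so $B\subseteq B'$. Similarly, $z\notin B'$ implies $B'\subseteq B$. In the remaining case, $X\setminus B$ is connected, avoids $z'$ and contains $z\in B'$, so it lies in $B'$. This proves (i). It also shows that $z'\in B$ whenever $B'\subsetneq B$, and (ii) follows.

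By (ii), the layers are connected and the joint of $B_i$ lies in $L_{i-1}$. This joint is adjacent to $B_i$. It is not adjacent to $B_{i+1}$, whose joint lies in $L_i$ if $i<r$. So $L_i$ touches $L_{i-1}$, while $L_i+te_2$ does not for $t\geq1$. The horizontal position of $L_i$ therefore determines its vertical position, and its columns must meet or neighbor those of $L_{i-1}$. This proves (iii).
\end{proof}

Suppose that animals $X$ and $G$ have a column in common. To \textbf{drop} $G$ on $X$ is to translate $G$ vertically so that $G-e_2$ touches $X$, but $G+te_2$ does not for any $t\geq0$. In each common column, $G$ then lies above $X$.

\begin{lemma}\label{drop}
If $G$ has been dropped on $X$, there is a cell $z\notin X\cup G$ such that $X\cup\{z\}\cup G$ is an animal in which $G$ is a top with joint $z$. The cell $z$ adds no vertex in or below the lowest row of $X$.
\end{lemma}

\begin{proof}
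In the site model, choose $x\in X$ touching $G-e_2$ and let $z=x+e_2$. If $G+te_2$ touched $z$ for some $t\geq1$, then $G+(t-1)e_2$ would touch $x$. In the other models, choose a common vertex $x$ of $X$ and $G-e_2$, and let $z$ be the edge from $x$ to $x+e_2$. If $G+te_2$ touched $z$ for some $t\geq 1$, then $x$ would be a vertex of $G+te_2$ or of $G+(t-1)e_2$. Both conclusions are impossible. In all cases $z$ touches both $X$ and $G$, which do not touch each other, and the remaining claims follow.
\end{proof}

The next bound is due to Madras \cite{M1}. We include the short proof.

\begin{lemma}\label{madras}
We have $w(\A_n)\le Cn^{-1/2}$. In particular, the animals of size at most $n$ have total weight at most $C\sqrt n$.
\end{lemma}

\begin{proof}
An animal of size $n$ has at least $n/2$ vertices. By diagonal symmetry, at least half of the $X\in\A_n$ thus have $\wid(X)\geq\sqrt{n/2}$. Drop any $G\in\A_n$ on such an $X$, with its leftmost column over any column of $X$, and add a joint. The joint is the only cell whose removal leaves two components of size $n$, so each result arises at most twice. Hence $a_{2n+1}\geq\sqrt n\,a_n^2/6$, and $b_n=\sqrt n\,a_n/(6\lambda^{n+1})$ satisfies $b_{2n+1}\geq b_n^2$. If some $b_n$ exceeded $1$, iteration would contradict $b_n^{1/n}\to1$.
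\end{proof}

\section{Results at the critical point}\label{critical}

The wall plays no role until Section~\ref{mainsec}. We first construct a family of animals which has large weight and contains no long chains.

\subsection{Thin animals}

We begin by showing that animals whose skeleton contains a very long path are rare. Such an animal can be cut in many ways, and we will see that little information is needed to put the pieces back together.

Let $T$ be a finite rooted tree. Write $s(u)$ for the number of descendants of a vertex $u$, including $u$ itself, and $u^+$ for its parent. A vertex $u$ other than the root is \textbf{light} if $s(u)\le s(u^+)/2$. For $a\in T$, define
\[
K(a)=s(a)\prod_u\frac{s(u^+)}{s(u)},
\]
where $u$ runs over the light vertices on the path from $a$ to the root, $a$ included.

\begin{lemma}\label{code}
If $T$ has $n$ vertices, then $\sum_{a\in T}K(a)^{-4}\le n^{1/8}$. In particular, at most $M^4n^{1/8}$ vertices have $K(a)\le M$.
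\end{lemma}

\begin{proof}
We use induction on $n$. Each vertex has at most one child which is not light. Let $u_1,\dots,u_r$ be the path which starts at the root and passes to this child for as long as there is one. Put $s_i=s(u_i)$ and $s_{r+1}=0$. Let $\Sigma_i$ be the part of the sum coming from $u_i$ and the subtrees at its light children. It suffices to show that $\Sigma_i\le s_i^{1/8}-s_{i+1}^{1/8}$, which is clear if $s_i=1$.

Otherwise, let $p$ run through the list formed by $1$ and the sizes of these subtrees. Each $p$ is at most $s_i/2$, and their sum is $s_i-s_{i+1}$. By induction and concavity,
\[
\Sigma_i\le\sum_p\Big(\frac p{s_i}\Big)^4p^{1/8}
\le\frac18s_i^{-7/8}(s_i-s_{i+1})\le s_i^{1/8}-s_{i+1}^{1/8}.\qedhere
\]
\end{proof}

The following lemma will show that $K$ is small at most places where a long path may be cut. It is a relative of Bishop's upcrossing inequality \cite{B}.

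\begin{lemma}\label{jumps}
Let $m_1,\dots,m_\ell$ be positive integers with sum $n$. For $i<j$ put $S_{ij}=m_{i+1}+\dots+m_j$, and define
\[
K_j=m_j\prod_{i<j\,:\,m_i\geq S_{ij}}\Big(1+\frac{m_i}{S_{ij}}\Big).
\]
Then $\sum_j\log K_j\le6\ell\log(en/\ell)$.
\end{lemma}

\begin{proof}
For $a\geq1$, let $P_a$ be the set of pairs $i<j$ with $S_{ij}\le a(j-i)\le2m_i$. A pair with $m_i\geq S_{ij}$ belongs to $P_a$ for an interval of values $a\geq1$ whose logarithmic length is $\log(2m_i/S_{ij})\geq\log(1+m_i/S_{ij})$. Together with concavity of the logarithm, this gives
\begin{equation}\label{integral}
\sum_j\log K_j\le\ell\log\frac n\ell+\int_1^\infty|P_a|\frac{da}a.
\end{equation}

Fix $a$. For each $i$ which begins a pair of $P_a$, let $d_i$ be the largest value of $j-i$ among such pairs, and let $I_i=\{i+1,\dots,i+d_i\}$. Then $|P_a|\le\sum_id_i$ and $d_i\le2m_i/a$, so $|P_a|\le2n/a$.

Let $U$ be the union of the $I_i$. A minimal subfamily covering $U$ covers each point at most twice, and the sum of the $m_p$ over $p\in I_i$ is at most $a|I_i|$. Hence $\sum_{p\in U}m_p\le2a\ell$, and so $\sum_{i\in U}d_i\le4\ell$. The intervals $I_i$ with $i\notin U$ are pairwise disjoint, so $\sum_{i\notin U}d_i\le\ell$. Thus $|P_a|\le5\ell$. Using this bound for $a\le n/\ell$ and the previous one for $a>n/\ell$, we see that the integral in (\ref{integral}) is at most $5\ell\log(n/\ell)+2\ell$.
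\end{proof}

From now on, we fix $\alpha=0.999$, $\gamma=0.9995$ and $\varepsilon=(1-\gamma)/3$.

\begin{proposition}\label{thin}
Let $\mathcal{T}_n=\{X\in\A_n:\ell(X)\geq n^\alpha\}$. For every $q$ there exists $C_q$ such that $w(\mathcal{T}_n)\le C_qn^{-q}$.
\end{proposition}

\begin{proof}
Fix a positive integer $r$, let $n$ be large, and put
\[
\ell=\lceil n^\alpha\rceil,\qquad M=(en/\ell)^{24},\qquad s=\lfloor\ell/(20r)\rfloor.
\]
For each $X\in\mathcal{T}_n$, fix a path $u_1,\dots,u_\ell$ in its skeleton. Deleting the links of this path leaves one subtree containing each $u_i$; let $m_i$ be its size. Define $K_j$ as in Lemma~\ref{jumps}, and define $K'_j$ in the same way with the order of the indices reversed. Call the link $u_ju_{j+1}$ good if $K_j\le M$ and $K'_{j+1}\le M$. By Lemma~\ref{jumps} and Markov's inequality, at least $\ell/2-1$ links are good.

Take $2r+1$ disjoint groups of $2s$ good links, in order along the path, and delete one link from each even-numbered group. This can be done in at least $s^r$ ways. It cuts $X$ into $r+1$ pieces, each containing at least $2s$ links of the path. In each piece, mark the endpoints of the deleted links. The sequence of marked pieces, each taken up to translation, determines $X$ and the deleted links up to $6^r$ choices.

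We now count the possible markings of a given piece $P$. There is a set $E_P$ of at most $n/s$ links, depending only on the class of $P$, which meets every path of $2s$ links in its skeleton. Indeed, root the skeleton, sort the links by depth modulo $s$, and take the smallest class. So some link $u_iu_{i+1}$ belongs to $E_P$. Removing it splits the skeleton of $P$ into two trees, which we root at $u_i$ and $u_{i+1}$.

Suppose that $u_j$ is the mark in the second tree. For $i<p\le j$, the subtree at $u_p$ has size $m_p+\dots+m_j$, and so $K(u_j)\le K_j\le M$. The same argument applies to the mark in the first tree. By Lemma~\ref{code}, the number of markings of $P$ is at most
\[
2(n/s)\,(M^4n^{1/8})^2\le C_r(n/\ell)^{193}n^{1/4}\le C_rn^{0.443}.
\]
The weight of $X$ is the product of the weights of its pieces, so Lemma~\ref{madras} gives
\[
w(\mathcal{T}_n)\le s^{-r}6^r(C_rn^{0.943})^{r+1}\le C_r'\,n^{0.943-0.056r}.
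\]
Since $r$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Animals without long chains}

We next need a lower bound on the weight of large animals. The argument is a finite-size criterion: if the weight were too small at one scale, the growth constant would be less than $\lambda$.

\begin{lemma}\label{criterion}
For a positive integer $R$, let $\mathcal{P}_R$ be the family of animals with $R\le\ell(X)\le4R$. Then $w(\mathcal{P}_R)\geq c/R$.
\end{lemma}

\begin{proof}
Root the skeleton of an animal $X$ at its first cell, and repeat the following step for as long as the remaining tree has a cell of depth at least $2R$. Take the first of the deepest cells, choose $r\in\{R,\dots,2R-1\}$, and remove the subtree at its $r$th ancestor. This subtree has height exactly $r$, so it belongs to $\mathcal{P}_R$. The part left at the end has $\ell\le4R$.

Different sequences of choices give different partitions of $X$. If the choices are uniform, a run with $j$ removals has probability $R^{-j}$, so these numbers sum to $1$ for each $X$. The $j+1$ parts form a rooted tree, and each part lies in a square of side $4R$. Hence $X$ and its partition are determined by one of at most $4^j$ plane trees, the classes of the parts, and one of at most $CR^2$ positions for each removed part relative to its parent. For $y>1$, it follows that
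\[
\sum_X(y/\lambda)^{|X|}\le C_{R,y}\sum_{j\geq0}\Big(CR\sum_{P\in\mathcal{P}_R}(y/\lambda)^{|P|}\Big)^j,
\]
where the finite constant $C_{R,y}$ accounts for the last part. The left side diverges, so the quantity in parentheses is at least $1$. Since $\mathcal{P}_R$ is finite, we may let $y\downarrow1$.
\end{proof}

For $k$ a power of $2$, define
\[
\mu(k)=w(\{X:k\le|X|<2k\})\quad\text{and}\quad Q(k)=k^\gamma\mu(k).
\]
We call $k$ a \textbf{record} if $Q(k)\geq Q(j)$ for all powers of two $j\le k$. Every record has $Q(k)\geq Q(1)>0$.

\begin{lemma}\label{records}
There exists $C$ such that $[x,x^C]$ contains a record for all large $x$.
\end{lemma}

\begin{proof}
The members of $\mathcal{P}_R$ have sizes between $R$ and $CR^2$. By Proposition~\ref{thin}, those of size at most $R^{1/\alpha}$ have total weight at most $CR^{-2}$. So by Lemma~\ref{criterion}, for large $R$ there is a power of two $j\in[R^{1/\alpha}/2,CR^2]$ with $\mu(j)\geq c/(R\log R)$. Since $\gamma>\alpha$, we get $Q(j)\geq R^{\kappa}$ for a fixed $\kappa>0$.

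Let $k$ maximize $Q$ among the powers of two up to $j$. Then $k$ is a record, and $R^\kappa\le Q(k)\le Ck^{3/2}$ by Lemma~\ref{madras}. Thus $R^{\kappa/2}\le k\le CR^2$ for large $R$, and we take $R=\lceil x^{2/\kappa}\rceil$.
\end{proof}

\begin{proposition}\label{family}
For every sufficiently large record $k$, there are an integer $N\geq1$ and a family $\G$ of animals with sizes in $[k,2k)$ such that no member of $\G$ has a chain of length $N$, and
\[
k\,w(\G)\geq ck^{\varepsilon}N.
\]
\end{proposition}

\begin{proof}
Write $Q=Q(k)$ and let $N=\lceil k^{2\varepsilon}Q\rceil$. Among the animals with sizes in $[k,2k)$, let $\mathcal{B}$ consist of those with a chain of length $N$, and let $\G$ consist of the others. We will show that $w(\mathcal{B})\le Ck^{-2}$. Since $\mu(k)=Qk^{-\gamma}\geq c/k$, this gives $w(\G)\geq\mu(k)/2$ for large $k$, and the result follows from $1-\gamma=3\varepsilon$.

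We first find many subchains whose layers have similar sizes. Let $r=\lceil5/\varepsilon\rceil$ and $s_i=2k^{1-i\varepsilon}$. For $X\in\mathcal{B}$, fix a chain of length $N$ and let $T_0$ be the set of sizes of its members. Given a set $T_i$ of diameter at most $s_i$, take $2r$ disjoint groups of $\lfloor|T_i|/(2r)\rfloor$ of its elements, in increasing order. If one group has diameter at most $s_{i+1}$, call it $T_{i+1}$ and continue. Otherwise stop, and say that $X$ has type $i$.

For $i\le1/\varepsilon+1$ and large $k$, the groups have at least $cN\geq2$ elements, so their diameters are at least $1$. Hence the procedure stops at some $i\le1/\varepsilon+1$, and $s_i\geq1$. Choosing one element from each odd-numbered group now gives at least $(cN)^r$ chains of length $r$ in $X$ such that
\begin{equation}\label{sizes}
s_{i+1}<|L_p|\le s_i\quad\text{and}\quad|L_p|<2k\qquad(1\le p\le r-1).
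\end{equation}

We bound the total weight of animals equipped with such a chain. Put $\omega(L)=\max\{1,\wid(L)/|L|^\gamma\}$. By Lemma~\ref{tops}(iii), two consecutive layers $L,L'$ satisfying (\ref{sizes}) have at most $3s_i^\gamma\omega(L)\omega(L')$ relative positions. We always have $\omega(L)\le2|L|$, and $\omega(L)\le2$ unless $\ell(L)\geq|L|^\alpha$. For a power of two $j\le k$, Proposition~\ref{thin} and the record property therefore give
\[
\sum_{j\le|L|<2j}\omega(L)^2w(L)\le4\mu(j)+C/j\le CQj^{-\gamma}.
\]
Summing over $j>s_{i+1}/2$, we find that
\[
3s_i^\gamma\sum_{L\text{ as in (\ref{sizes})}}\omega(L)^2w(L)\le CQ(s_i/s_{i+1})^\gamma\le Ck^{\varepsilon}Q.
\]
Each of $L_0$ and $L_r$ has at most $Ck$ positions relative to its neighbor, and ranges over a family of weight at most $C\sqrt k$. So the family $\mathcal{B}_i$ of animals of type $i$ satisfies
\[
w(\mathcal{B}_i)\,(cN)^r\le Ck^3(Ck^{\varepsilon}Q)^{r-1}.
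\]
Since $N\geq k^{2\varepsilon}Q$ and $Q\geq c$, this gives $w(\mathcal{B}_i)\le Ck^{3-\varepsilon r}\le Ck^{-2}$. There are boundedly many types, which completes the proof.
\end{proof}

\subsection{Main result}\label{mainsec}

We may now show that wide animals are rare up to and including the critical point.

\begin{proposition}\label{wide}
There exist $b\geq2$ and $c>0$ such that for all $\beta\le\beta_c$ and $\rho\in(0,1]$,
\[
\limsup_{n\to\infty}\frac1n\log\sum_{X\in\A_n:\ \wid(X)\geq\rho n}e^{\beta v(X)}\le\log\lambda-c\rho^b.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{records} and Proposition~\ref{family}, there are constants $C$ and $b\geq2$ such that for each $\rho$ we can choose $k$, $N$ and $\G$ as in that proposition with $4\le k\le C\rho^{-b}$ and
\begin{equation}\label{gain}
\frac{k\,w(\G)}{\lambda}\geq e\cdot\frac{16eN}{\rho}.
\end{equation}
Let $n$ be large, and put $j=\lfloor\rho n/(4k)\rfloor\geq\rho n/(8k)$.

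Given $X\in\A_n$ with $\wid(X)\geq\rho n$, divide its leftmost $4kj$ columns into $j$ windows of $4k$ consecutive columns. For each window, choose some $G\in\G$ and a horizontal position for it which leaves at least two columns free at each end of the window. Since $\wid(G)\le2k$, there are at least $k$ such positions. Drop each $G$ on $X$ and add a joint as in Lemma~\ref{drop}, using a fixed rule to select it.

Cells added in different windows do not touch, even after vertical translation. So the result is an animal $Y$ in which each of the $j$ dropped animals is a top. Every vertex of a dropped animal lies above a vertex of $X$, and so
\[
v(Y)=v(X),\qquad n\le|Y|\le2n,\qquad w(Y)=w(X)\prod_G\frac{w(G)}{\lambda}.
\]

On the other hand, fix $Y$, and call a top of $Y$ a candidate if its class belongs to $\G$. Two candidates are too small to cover $Y$, so by Lemma~\ref{tops}(i) they are nested or disjoint. In particular there are at most $2n/k$ maximal candidates. The candidates properly contained in a maximal candidate $B$ each contain more than half of $B$, so they are nested. By Lemma~\ref{tops}(ii) they form a chain in $B$, and therefore number fewer than $N$. Thus $Y$ has at most $2nN/k$ candidates.

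The set of $j$ dropped animals determines their joints, and hence determines $X$ and all of our choices. So each $Y$ arises in at most
\[
\binom{\lfloor 2nN/k\rfloor}{j}\le\Big(\frac{16eN}{\rho}\Big)^j
\]
ways. Summing over all choices and using (\ref{gain}), we obtain
\[
e^j\lambda^{-n}\sum_{X\in\A_n:\ \wid(X)\geq\rho n}e^{\beta v(X)}\le\sum_{m=n}^{2n}\lambda^{-m}Z_m(\beta).
\]
Since $F(\beta)=\log\lambda$, the right side is at most $e^{o(n)}$. Finally, $j/n\to\rho/(4k)\geq c\rho^{b+1}$, which proves the proposition with $b+1$ in place of $b$.
\end{proof}

\begin{theorem}\label{main}
There exist $\delta>0$ and $C$ such that for all $t\geq0$,
\[
F(\beta_c+t)-F(\beta_c)\le Ct^{1+\delta}.
\]
\end{theorem}

\begin{proof}
Fix a positive integer $p$. For $n>p$, divide $\A_n$ into the classes on which $in/p\le\wid(X)<(i+1)n/p$, where $0\le i\le p$. On the $i$th class, $e^{tv(X)}\le e^{t(i+1)n/p}$. Applying Proposition~\ref{wide} at $\beta_c$ for $i\geq1$, and $F(\beta_c)=\log\lambda$ for $i=0$, we get
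\[
F(\beta_c+t)-\log\lambda\le\frac tp+\max_{0\le\rho\le1}(t\rho-c\rho^b)\le\frac tp+Ct^{b/(b-1)}.
\]
We let $p\to\infty$ and take $\delta=1/(b-1)$.
\end{proof}

\section{The adsorbed phase}\label{adsorbed}

Throughout this section, $J$ is a compact interval in $(\beta_c,\infty)$. Constants may depend on $J$, but not on $\beta\in J$. Animals are placed so that their lowest row, the wall, has height $0$.

\subsection{Main result}

We use a renewal decomposition modeled on that of Kesten for bridges \cite{Ke}. We first show that there are many places to cut. A column is \textbf{$h$-low} for $X$ if it contains a vertex of $X$, but none of height greater than $h$.

\begin{lemma}\label{low}
There exist $h\geq1$ and $\eta>0$ such that for every $\beta\in J$, the value of $F(\beta)$ is unchanged if $Z_n(\beta)$ is restricted to animals with at least $\eta n$ columns which are $h$-low.
\end{lemma}

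\begin{proof}
Let $\Delta=\min_JF-\log\lambda>0$, choose $\rho>0$ with $(\max J-\beta_c)\rho<\Delta$, and let $\eta=\rho/2$. The animals of width less than $\rho n$ contribute at most $Z_n(\beta_c)e^{(\beta-\beta_c)\rho n}$, which has exponential rate less than $F(\beta)$. It remains to prove the same for animals $X$ of width at least $\rho n$ with fewer than $\eta n$ columns which are $h$-low.

Define the height of a cell to be the largest height of its vertices. At least $\rho n/4$ cells of $X$ have height greater than $h$. Choose $y\in\{1,\dots,h\}$ such that at most $n/h$ cells have height $y$, and delete all links between cells of heights $y$ and $y+1$. This cuts the skeleton into $j\le6n/h+1$ pieces. Each piece is either upper, with all heights greater than $y$, or lower. The upper pieces have total size at least $\rho n/4$, and $v(X)$ is at most the sum of $v(P)$ over the lower pieces $P$.

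The pieces form a tree. Root it, and describe each deleted link by its cell in the parent piece and one of six directions. List the pieces in breadth-first order, with children ordered according to these descriptions, and number the cells from $1$ to $n$ piece by piece. Then $X$ is determined by the sizes and types of the pieces, the cell by which each is attached, the set of descriptions of the deleted links, and the classes of the pieces. For large $h$, all data but the last can be chosen in at most $2^j\binom{6n}{j}^3$ ways.

Let $\theta=\Delta\rho/8$. Since $\log Z_m$ is $(m+1)$-Lipschitz and $J$ is compact, there exists $D$ with $Z_m(\beta')\le De^{(F(\beta')+\theta)m}$ for all $m$ and all $\beta'\in J\cup\{0\}$. We use $\beta'=0$ for upper pieces and $\beta'=\beta$ for lower ones. The animals in question then contribute at most
\[
\sum_{j\le6n/h+1}(2D)^j\binom{6n}j^3e^{(F(\beta)+\theta)n-\Delta\rho n/4}.
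\]
For large $h$, this has exponential rate less than $F(\beta)$.
\end{proof}

A \textbf{block} is an animal whose leftmost column consists of one vertex on the wall, and whose rightmost column contains a vertex on the wall. We concatenate blocks along the wall, by placing them in consecutive columns in the site model, and by identifying the two end vertices in the other models. Put $v'=v$ in the site model and $v'=v-1$ otherwise. Both size and $v'$ are additive under concatenation, and $0\le v'(X)\le|X|$.

In the site model, a block splits just before a column other than its first exactly when that column consists of one vertex on the wall. In the other models, it splits at a column other than its first exactly when the edge on the wall is its only edge from that column to the next. So every block is uniquely a concatenation of \textbf{irreducible} blocks, meaning those which do not split.

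\begin{lemma}\label{renewal}
For $\beta\in J$, the formula $\pi_\beta(X)=e^{\beta v'(X)-F(\beta)|X|}$ defines a probability measure on irreducible blocks, and $\sum_X|X|\pi_\beta(X)\le C$.
\end{lemma}

\begin{proof}
For $0<t\le1$, let $W_t(X)=e^{\beta v'(X)-(F(\beta)+t)|X|}$. Let $S_t$, $B_t$ and $I_t$ be the sums of $W_t$ over all animals, blocks and irreducible blocks respectively. These sums are finite, and $B_t=\sum_{r\geq1}I_t^r$.

Let $\mathcal{H}$ be the family of sufficiently large animals $X$ with at least $\eta|X|$ columns which are $h$-low. For each of them, fix at least $\eta|X|/3$ such columns, no two consecutive and none the leftmost or rightmost. Choose any nonempty subset $x_1<\dots<x_j$ of these, and put $x_0=-\infty$ and $x_{j+1}=\infty$. Let $X_i$ be the set of cells of $X$ having a vertex strictly between columns $x_i$ and $x_{i+1}$.

Add to $X_i$ the cells in the vertical segments from height $0$ to $h$ in its one or two bordering columns. In the tree model, add them one at a time and omit any which would close a cycle. Every component of $X_i$ touches one of these segments, and if $0<i<j$ some component touches both. So the result is an animal. If $0<i<j$, we add one more cell on the wall at the left to obtain a block.

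The $j+1$ resulting animals, together with the contents of the $j$ chosen columns, determine $X$ and the subset. Each such column has at most $2^{h+1}$ possible contents, and the total size and the total of $v'$ have changed by at most $Cj$. Giving the subset the weight $p^j$, where $p>0$, we get
\[
\sum_{X\in\mathcal{H}}W_t(X)\big((1+p)^{\eta|X|/3}-1\big)\le S_t^2\sum_{j\geq1}(Cp)^jB_t^{j-1}.
\]
Take $p=e^{6t/\eta}-1\le Ct$. The left side then diverges by Lemma~\ref{low}, and so $B_t\geq c/t$. Therefore $0<1-I_t=1/(1+B_t)\le Ct$. Letting $t\downarrow0$ shows that $\pi_\beta$ is a probability measure. Then $\sum_X\pi_\beta(X)(1-e^{-t|X|})/t\le C$, and letting $t\downarrow0$ again bounds the mean.
\end{proof}

\begin{theorem}\label{smooth}
The limit superior defining $F$ is a limit, and $F$ is continuously differentiable on $\mathbb{R}$.
\end{theorem}

\begin{proof}
For $\beta\le\beta_c$, the limit exists by (\ref{lower}), and $F'(\beta)=0$; at $\beta_c$ itself this is Theorem~\ref{main}. Let $\beta>\beta_c$, and choose $J$ with $\beta$ in its interior. There is an irreducible block of size $1$, so Lemma~\ref{renewal} and the renewal theorem give $\liminf_nZ_n(\beta)e^{-nF(\beta)}>0$. Hence the limit exists.

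For small $u\neq0$, let $f_u=(F(\beta+u)-F(\beta))/u\in[0,1]$, so that
\[
\pi_{\beta+u}(X)=\pi_\beta(X)e^{u(v'(X)-f_u|X|)}.
\]
Fix $A>0$. By Lemma~\ref{renewal}, both probability measures give mass at most $C|u|/A$ to blocks of size greater than $A/|u|$. Therefore
\[
\bigg|\sum_{|X|\le A/|u|}\pi_\beta(X)\frac{e^{u(v'(X)-f_u|X|)}-1}{u}\bigg|\le\frac CA .
\]
The terms are bounded in absolute value by $e^A|X|\pi_\beta(X)$, which is summable. Let $u\to0$ from either side, and then let $A\to\infty$. We find that both one-sided derivatives of $F$ at $\beta$ equal
\[
\frac{\sum_Xv'(X)\pi_\beta(X)}{\sum_X|X|\pi_\beta(X)}.
\]
So $F$ is differentiable everywhere, and by convexity its derivative is continuous.
\end{proof}

\subsection{Application to the number of visits}

\begin{corollary}\label{lln}
For every $\beta$ and $\theta>0$, $\mathbb{P}_{n,\beta}(|v/n-F'(\beta)|>\theta)$ decays exponentially in $n$. The density $F'(\beta)$ is zero for $\beta\le\beta_c$, and $0<F'(\beta)\le C(\beta-\beta_c)^{\delta}$ for $\beta>\beta_c$.
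\end{corollary}

\begin{proof}
For $u>0$, Markov's inequality gives
\[
\mathbb{P}_{n,\beta}\big(v>(F'(\beta)+\theta)n\big)\le e^{-u(F'(\beta)+\theta)n}\,\frac{Z_n(\beta+u)}{Z_n(\beta)}.
\]
By Theorem~\ref{smooth}, the right side decays exponentially if $u$ is small. The lower tail is treated in the same way. Finally, for $t>0$, convexity and Theorem~\ref{main} give
\[
0<\frac{F(\beta_c+t)-F(\beta_c)}t\le F'(\beta_c+t)\le\frac{F(\beta_c+2t)-F(\beta_c)}t\le Ct^\delta.\qedhere
\]
\end{proof}

\end{document}
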